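\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\three}{\mathbf{3}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\title{Asymptotically Optimal $(m,n,w,\lambda)$ Optical Orthogonal Signature Pattern Codes of Polynomially Large Weight for All $m$ and $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
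\maketitle

\begin{abstract}
\noindent Optical orthogonal codes (OOCs) and optical orthogonal signature pattern codes (OOSPCs) supply the signatures for optical code division multiple access. Applications call for a large weight and a size close to the Johnson bound. This bound is known to be asymptotically tight when the weight is constant, and for growing weights at lengths of special algebraic forms. In this paper, we prove that for every $\lambda\geq 1$ there is a constant $c>0$ such that an optimal $(m,n,w,\lambda)$-OOSPC attains the Johnson bound up to a factor $1-o(1)$ as $mn\to\infty$, uniformly for all weights $\lambda<w\leq (mn)^c$. No arithmetic condition is imposed on $m$, $n$ or $w$. As a consequence, we obtain the asymptotic sizes of optimal one-dimensional and two-dimensional OOCs and of optimal cyclic constant-weight codes, for every length and all weights up to a fixed power of the length. The main tool is a construction that assembles a strictly cyclic packing design of arbitrary order from a bounded number of algebraic packing designs whose orders are unrelated to it.

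\medskip
\noindent {\bf Keywords}: Johnson bound, packing design, difference packing, optical orthogonal code, optical orthogonal signature pattern code, optical CDMA.
\end{abstract}

\section{Introduction}

In an optical code division multiple access network, each user is identified by a $(0,1)$ signature, and a receiver detects its user by correlation. The signatures are sequences in the model of Chung, Salehi and Wei \cite{CSW}, and two-dimensional patterns in Kitayama's model for image transmission \cite{Kitayama}. The weight $w$ of a signature is the height of the correlation peak, while a parameter $\lambda$ limits the interference from any other user. One therefore wants $w$ to be much larger than $\lambda$, and the number of signatures to be as large as possible.

Let $m,n,w,\lambda$ be positive integers with $mn>w>\lambda$. We identify an $m\times n$ $(0,1)$-matrix with its support. An $(m,n,w,\lambda)$ {\em optical orthogonal signature pattern code}, or $(m,n,w,\lambda)$-OOSPC, is then a family $\F$ of $w$-subsets of $\ZZ_m\times\ZZ_n$, called {\em codewords}, with two properties:

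\smallskip
(1) (Auto-Correlation Property) $|B\cap(B+\delta)|\leq\lambda$ for all $B\in\F$ and all $\delta\neq 0$;

(2) (Cross-Correlation Property) $|B\cap(B'+\delta)|\leq\lambda$ for all distinct $B,B'\in\F$ and all $\delta$.
\smallskip

\noindent The case $m=1$ is a one-dimensional $(n,w,\lambda)$ {\em optical orthogonal code} (OOC). If the two properties are required only for $\delta\in\{0\}\times\ZZ_n$, one gets a 2-D $(m\times n,w,\lambda)$-OOC.

Write $\Theta(m,n,w,\lambda)$ for the largest number of codewords in an $(m,n,w,\lambda)$-OOSPC, and put $(w)_t=w(w-1)\cdots(w-t+1)$. The Johnson bound \cite{Johnson} gives
\begin{equation}\label{Johnson}
\Theta(m,n,w,\lambda)\leq J(m,n,w,\lambda)=\left\lfloor\frac1w\left\lfloor\frac{mn-1}{w-1}\left\lfloor\cdots\left\lfloor\frac{mn-\lambda}{w-\lambda}\right\rfloor\cdots\right\rfloor\right\rfloor\right\rfloor\leq\frac{(mn)^\lambda}{(w)_{\lambda+1}}.
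\end{equation}
The central question of the subject is how close one can come to this bound.

Exact results mostly concern small weights. Sawa \cite{Sawa} and Chen, Ji and Li \cite{CJL} found infinite families of optimal $(m,n,4,2)$-OOSPCs. Many of these come from $S$-cyclic Steiner quadruple systems, whose spectrum has now been determined by Liu and Feng \cite{LF}. For $w=4$ and $\lambda=1$, see \cite{ZFW}. Chen, Ji and Li close their paper by observing that weight four is too small for applications and by pointing to general weight as the main challenge.

Two kinds of results are available for general weight. First, finite fields and finite geometries give optimal or asymptotically optimal families with growing weight \cite{CSW,JDWG,MZKZ,NGM,OGKEB}. Their lengths have special forms, such as $p(p-1)$, $q^a-1$ or $(q^a-1)/(q-1)$. Wilson's difference families \cite{Wilson} cover all large prime lengths $v\equiv 1\pmod{w(w-1)}$ for $\lambda=1$, but his threshold for $v$ is more than exponential in $w$. Second, Chee \cite{Chee} recently proved that the Johnson bound is asymptotically attained for all $m$ and $n$ when $w$ and $\lambda$ are constant. This is the work closest to ours. For arbitrary lengths and large weights one can pad an algebraic code with zeros, but this loses a constant factor. To our knowledge, it was not known whether such a loss can be avoided for all lengths when $w$ is a power of the length, even for $\lambda=1$.

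In this paper, we show that it can. Our main result, Theorem \ref{main}, states that {\em for every $\lambda\geq1$ there is a constant $c=c(\lambda)>0$ such that}
\[
\Theta(m,n,w,\lambda)=(1-o(1))\,J(m,n,w,\lambda)=(1-o(1))\frac{(mn)^\lambda}{w(w-1)\cdots(w-\lambda)}
\]
{\em as $mn\to\infty$, uniformly over all $m$, $n$ and all $w$ with $\lambda<w\leq(mn)^c$.} For $m=\lambda=1$, this says that in every large cyclic group $\ZZ_v$, including those of prime order, all but $o(v)$ elements can be partitioned into the sets of nonzero differences of Sidon sets of size $\lfloor v^c\rfloor$.

A direct random construction is not expected to reach this range. For $\lambda=1$, if a random fraction $\varepsilon$ of the differences has been used, then the expected number of codewords still available is at most $v^w(1-\varepsilon)^{\binom w2}$. This tends to zero once $w$ is much larger than $\log v$. Algebraic structure thus seems to be needed, although $\ZZ_v$ may have no nontrivial proper subgroup or quotient to carry it.

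Our approach is to dilate the elements of $\ZZ_v$, lift them to integers, and reduce them modulo a number for which an algebraic code exists, as in Ruzsa's modelling argument \cite{Ruzsa}. We call such a map a {\em channel}. It respects translations except where the lift jumps, and these jumps are the source of the constant loss. We use a bounded number of channels with differently placed jumps, and arrange that each channel attaches a symbol to every $(\lambda+1)$-subset of a codeword. The symbols determine the approximate position of the subset in $\ZZ_v$, by a rule that never reads a channel whose jumps interfere with that subset. Two subsets that are translates of each other must then be close together, and the Chinese remainder theorem shows that they coincide.

The rest of the paper is arranged as follows. Section 2 collects the auxiliary designs. Section 3 constructs the rule just mentioned, in the form of a {\em slot system}. Section 4 finds multipliers that produce the required symbols. Section 5 combines these ingredients to settle the cyclic case. Section 6 gives two recursive constructions and proves the main theorem. Section 7 discusses what remains open, and Table I there lists the results.

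\section{Combinatorial characterization and auxiliary designs}

In this section, we restate the problem in terms of packing designs and record the known ingredients. Throughout the paper, $t=\lambda+1\geq2$ is fixed.

A $t$-$(v,w,1)$ {\em packing design} is a family of $w$-subsets ({\em blocks}) of a $v$-set such that no $t$-subset lies in two blocks. Let $G$ be a finite abelian group and let $w\geq t$. A {\em $(G,w,t)$-code} is a family $\F$ of $w$-subsets of $G$ such that, for $B,B'\in\F$ and $\delta\in G$,
\[
|(B+\delta)\cap B'|\geq t\quad\Longrightarrow\quad B=B'\ \text{ and }\ \delta=0.
\]
In other words, $\F$ is a set of base blocks of a strictly $G$-invariant $t$-$(|G|,w,1)$ packing design. An $(m,n,w,\lambda)$-OOSPC is exactly a $(\ZZ_m\times\ZZ_n,w,t)$-code \cite{Sawa}. The {\em density} of a $(G,w,t)$-code $\F$ is
\[
|\F|\,(w)_t\,/\,|G|^{t-1}.
\]
It is at most $1$. By (\ref{Johnson}), our task is to construct codes of density $1-o(1)$.

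The following polynomial codes are classical \cite{MZKZ,NGM}.

\begin{lemma}\label{poly}
Let $p$ be a prime and let $d\geq t$ divide $p-1$. There is a $(\ZZ_d\times\ZZ_p,d,t)$-code with $(p-1)p^{t-2}/d$ codewords, each of which is the graph of a function $\ZZ_d\to\ZZ_p$.
\end{lemma}

\begin{proof}
Let $g\in\FF_p^*$ have order $d$. There are $(p-1)p^{t-1}$ polynomials $f$ over $\FF_p$ of degree less than $t$ with nonzero linear coefficient. The graphs $\{(i,f(g^i)):i\in\ZZ_d\}$ of two such polynomials share fewer than $t$ points. Translation by $(j,b)$ replaces $f(x)$ by $f(g^{-j}x)+b$. Comparing the linear and constant coefficients shows that this action is free. Take one graph from each orbit.
\end{proof}

To find suitable primes we use the prime number theorem and the following consequence of Xylouris's version of Linnik's theorem.

\begin{theorem}[\cite{Xylouris}]\label{Linnik}
For every sufficiently large integer $d$ there is a prime $p\equiv1\pmod d$ with $p\leq d^6$.
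\end{theorem}

We also need packing designs with no prescribed automorphisms. R\"odl \cite{Rodl} proved that for fixed $w\geq t$ there are $t$-$(v,w,1)$ packing designs with $(1-o(1))\binom vt/\binom wt$ blocks. Growing block sizes were treated by Kuzjurin \cite{Kuzjurin}. We include a proof of the simple variant needed here.

\begin{lemma}\label{transversal}
Fix $s\geq1$. Let $V=I_0\times I_1\times\cdots\times I_s$ be a product of nonempty finite sets with $|I_j|\geq K$ for $1\leq j\leq s$, and let $t\leq w\leq K^{1/3}$. There is a $t$-$(|V|,w,1)$ packing design on $V$ with $(1-o(1))|V|^t/(w)_t$ blocks, each of which projects injectively to every one of $I_1,\ldots,I_s$. The $o(1)$ term tends to zero as $K\to\infty$, uniformly in $V$ and $w$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$, and choose $w_0$ so that $(w)_t\geq(1-\varepsilon)w^t$ for $w\geq w_0$. For $w<w_0$, take R\"odl's design. For $w\geq w_0$, let $p$ be the largest prime not exceeding $|V|/w$. Then $p=(1-o(1))|V|/w$ and $p\geq w$. The graphs of the polynomials of degree less than $t$ on a fixed $w$-subset of $\FF_p$ form a packing design with $p^t$ blocks on $wp\leq|V|$ points. In both cases we have at least $(1-2\varepsilon)|V|^t/(w)_t$ blocks when $K$ is large.

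Now apply a uniformly random permutation of $V$. A given block fails the injectivity condition with probability at most $sw^2/K\leq sK^{-1/3}$. Choose a permutation for which at most this fraction of the blocks fail, and delete them.
\end{proof}

Finally, we use a consequence of Kahn's form \cite{Kahn} of the Pippenger--Spencer edge-colouring theorem \cite{PS}.

\begin{theorem}[\cite{Kahn,PS}]\label{matching}
For every integer $T\geq2$ and every $\varepsilon>0$ there is $\varepsilon'>0$ with the following property. Suppose that in a $T$-uniform hypergraph with $M$ edges, every vertex lies in at most $D$ edges and every two vertices lie together in at most $\varepsilon'D$ edges. Then there are at least $M/((1+\varepsilon)D)$ pairwise disjoint edges.
\end{theorem}

\section{Construction of slot systems via a partition of the cube}

In this section, we introduce slot systems and construct them. We work on the circle $\TT=\mathbb{R}/\ZZ$ with Lebesgue measure, and write $\|x\|$ for the distance from $x$ to $0$. All constants implied by $O(\cdot)$ in this section depend only on $t$, and $\alpha>0$ is sufficiently small in terms of $t$. Put
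\[
\eta=4^{-t},\qquad H=4^{t^2-1},\qquad \C=\{1,\ldots,H\}\times\{0,1,2\},\qquad R=|\C|,\qquad \Gamma=\prod_{(h,j)\in\C}\ZZ_h.
\]

The elements of $\C$ are called {\em channels}. For a channel $\mu=(h,j)$ and $x\in\TT$, define $\kappa_\mu(x)\in\ZZ_h$ and $\varphi_\mu(x)\in[0,1)$ by
\begin{equation}\label{kappa}
hx-j/3\equiv\kappa_\mu(x)+\varphi_\mu(x)\pmod h.
\end{equation}
The $h$ points at which $\varphi_\mu=0$ are the {\em cuts} of $\mu$. A {\em cut} is a cut of some channel. There are $O(1)$ cuts, and $0$ is one of them. On an arc containing no cut, $\kappa_\mu$ is constant and $\varphi_\mu$ is linear with slope $h$.

Let $X=(x_1,\ldots,x_t)\in\TT^t$, and let $X'=X+\delta$ be the tuple with entries $x'_a=x_a+\delta$. A channel $\mu$ {\em synchronizes} $X$ and $X'$ if the real number $\varphi_\mu(x'_a)-\varphi_\mu(x_a)$ does not depend on $a$. By (\ref{kappa}), $\kappa_\mu(x'_a)-\kappa_\mu(x_a)$ is then also independent of $a$.

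The {\em windows} are the arcs $W_i=[i\alpha,(i+1)\alpha)$ with $0\leq i<\lfloor1/\alpha\rfloor$. A window is {\em safe} if its distance from every cut exceeds $\alpha$. Let $\W$ be the set of safe windows, so that $|\W|=1/\alpha-O(1)$. A {\em type} is a multiset of $t$ safe windows. A {\em configuration} is a $t$-tuple $X$ of distinct points lying in safe windows, and its type $\tau(X)$ is the multiset of these windows.

\begin{definition}\label{slotdef}
A {\em slot system} of width $\alpha$ and measure $\theta$ consists of a probability space $\Xi$ of {\em symbols} and, for every type $\tau$ and every $\gamma\in\Gamma$, a set $\Omega(\tau,\gamma)\subseteq\Xi^{\C}$ of product measure $\theta$, with the following property. Let $X$ and $X'=X+\delta$ be configurations, and let $\xi\in\Omega(\tau(X),\gamma)$ and $\xi'\in\Omega(\tau(X'),\gamma')$. Suppose that every channel $\mu$ that synchronizes $X$ and $X'$ satisfies
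\begin{equation}\label{agree}
\xi_\mu=\xi'_\mu\quad\text{and}\quad\kappa_\mu(x_a)+\gamma_\mu=\kappa_\mu(x'_a)+\gamma'_\mu\quad(1\leq a\leq t).
\end{equation}
Then $\|\delta\|<\alpha$.
\end{definition}

The density of our cyclic codes will be about $\theta/\alpha$, so we need $\theta$ close to $\alpha$. The difficulty is that the set of synchronizing channels depends on both $X$ and $X'$. To deal with it, we partition $\{0,1\}^3$ into four classes of size two:
\[
K_0=\{001,101\},\qquad K_1=\{100,110\},\qquad K_2=\{010,011\},\qquad K_3=\{000,111\}.
\]
With coordinates numbered $0,1,2$, the first three classes are ${*}01$, $1{*}0$ and $01{*}$. Thus for $j\leq2$, membership in $K_j$ can be verified without looking at coordinate $j$. This is a familiar example from the comparison of subcube partitions with decision trees; see \cite{KRS} for that subject.

\begin{lemma}\label{cube}
Let $b\in K_k$ and $b'\in K_{k'}$. If $b_j=b'_j$ for all $j\in\{0,1,2\}\setminus\{k,k'\}$, then $k=k'$.
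\end{lemma}

\begin{proof}
Suppose that $k<k'$. If $k'=3$, then $b'$ agrees with $b$ outside coordinate $k$, so $b'\in K_k$, a contradiction. Otherwise $b$ and $b'$ differ in the remaining coordinate, as one sees from the patterns ${*}01$, $1{*}0$ and $01{*}$.
\end{proof}

A tuple $X\in\TT^t$ is {\em $h$-tight} if $\|h(x_a-x_{a'})\|\leq\eta$ for all $a,a'$. It is {\em $S$-tight} if it is $h$-tight for all $h\in S$. Both properties are invariant under translation. The next lemma selects a few values of $h$ for which $X$ is tight, in a way that varies continuously with $X$.

\begin{lemma}\label{weights}
There are functions $\psi_1,\ldots,\psi_H:\TT^t\to[0,1]$ with sum $1$, invariant under translating $X$ and permuting its entries, such that:
\begin{itemize}
\item[\rm(i)] for each $X$, at most $t$ of the numbers $\psi_h(X)$ are nonzero;
\item[\rm(ii)] if $\psi_h(X)>0$, then $X$ is $h$-tight;
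\item[\rm(iii)] $|\psi_h(X)-\psi_h(Y)|\leq tL\max_a\|x_a-y_a\|$, where $L=2H/\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For $x\in\TT$, put $\hat x=\lfloor Lx\rfloor/L$. Since $H=(4/\eta)^{t-1}$, Dirichlet's theorem on simultaneous approximation gives $1\leq h\leq H$ with $\|h(\hat x_a-\hat x_1)\|\leq\eta/4$ for all $a$. Let $\nu(X)$ be the least positive $h$ with $\|h(\hat x_a-\hat x_{a'})\|\leq\eta/2$ for all $a,a'$. Then $\nu(X)\leq H$, and $X$ is $\nu(X)$-tight because $\eta/2+H/L=\eta$.

Let $\psi_h(X)$ be the measure of $\{\delta\in\TT:\nu(X+\delta)=h\}$. These functions have sum $1$ and the stated invariance, and they satisfy (ii). The function $\delta\mapsto\nu(X+\delta)$ has period $1/L$ and changes only when some $x_a+\delta$ reaches a multiple of $1/L$. This happens at most $t$ times in a period, which gives (i). Finally, the roundings of $x_a+\delta$ and $y_a+\delta$ differ only for a set of $\delta$ of measure at most $L\|x_a-y_a\|$, which gives (iii).
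\end{proof}

Let $X$ be $h$-tight and let $\mu=(h,j)$. Each number $|\varphi_\mu(x_a)-\varphi_\mu(x_{a'})|$ is at most $\eta$ or at least $1-\eta$. We say that $X$ {\em straddles} $\mu$ if the second case occurs for some $a,a'$.

\begin{lemma}\label{straddle}
Let $X$ be $h$-tight.
\begin{itemize}
\item[\rm(i)] $X$ straddles at most one of the channels $(h,0)$, $(h,1)$, $(h,2)$. For each $j$, the set of $\delta$ for which $X+\delta$ straddles $(h,j)$ has measure at most $\eta$.
\item[\rm(ii)] If neither $X$ nor $X+\delta$ straddles $\mu=(h,j)$, then $\mu$ synchronizes them.
\end{itemize}
\end{lemma}

\begin{proof}
As $\eta\leq1/16$, the points $hx_a$ lie in a closed arc of length $\eta$. The tuple $X$ can straddle $(h,j)$ only if this arc contains $j/3$. This proves (i). In (ii), both $\varphi_\mu(x_a)-\varphi_\mu(x_1)$ and $\varphi_\mu(x_a+\delta)-\varphi_\mu(x_1+\delta)$ equal the representative of $h(x_a-x_1)$ in $[-\eta,\eta]$.
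\end{proof}

We next assign to a tuple a random choice of channels to be ignored. A straddled channel is always ignored, and yet the choice is uniformly distributed when the tuple is translated at random.

\begin{lemma}\label{coupling}
Let $S\subseteq\{1,\ldots,H\}$ with $|S|\leq t$. There is a function $Q_S(X,k)\geq0$, defined for $S$-tight $X$ and $k\in\{0,1,2,3\}^S$ and invariant under permuting the entries of $X$, such that:
\begin{itemize}
\item[\rm(i)] $\sum_kQ_S(X,k)=1$, and $\int_\TT Q_S(X+\delta,k)\,d\delta=4^{-|S|}$ for each $k$;
\item[\rm(ii)] if $Q_S(X,k)>0$ and $X$ straddles $(h,j)$ with $h\in S$, then $k_h=j$;
\item[\rm(iii)] if $X$ and $Y$ are $S$-tight and, for each $a$, the points $x_a,y_a$ lie in an arc of length at most $3\alpha$ containing no cut, then $|Q_S(X,k)-Q_S(Y,k)|=O(\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $\pi(X)\in\{0,1,2,3\}^S$ by setting $\pi_h(X)=j$ if $X$ straddles $(h,j)$, and $\pi_h(X)=3$ if there is no such $j$. Write $\three=(3,\ldots,3)$. Let $\beta_k=\beta_k(X)$ be the measure of $\{\delta:\pi(X+\delta)=k\}$. It is invariant under translating $X$. By Lemma \ref{straddle}(i), $\beta_k\leq\eta\leq4^{-|S|}$ for $k\neq\three$, and hence $\beta_{\three}\geq4^{-|S|}$.

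If $\pi(X)\neq\three$, let $Q_S(X,k)$ be $1$ for $k=\pi(X)$ and $0$ otherwise. If $\pi(X)=\three$, let
\[
Q_S(X,\three)=\frac{4^{-|S|}}{\beta_{\three}},\qquad Q_S(X,k)=\frac{4^{-|S|}-\beta_k}{\beta_{\three}}\quad(k\neq\three).
\]
Properties (i) and (ii) follow directly. In (iii), each difference $\varphi_\mu(x_a)-\varphi_\mu(x_{a'})$ changes by at most $6H\alpha<1-2\eta$ when $X$ is replaced by $Y$, so $\pi(X)=\pi(Y)$. For the same reason, $\pi(X+\delta)=\pi(Y+\delta)$ outside a set of $\delta$ of measure $O(\alpha)$. Hence $|\beta_k(X)-\beta_k(Y)|=O(\alpha)$ for all $k$. Since $\beta_{\three}\geq4^{-t}$, this proves (iii).
\end{proof}

The last step of the rule below is a race of exponential clocks, a standard way of sampling consistently from nearby distributions (see, for example, \cite{BNS}).

\begin{construction}\label{slots}
For every sufficiently small $\alpha>0$ there is a slot system of width $\alpha$ and measure $\theta=\alpha-O(\alpha^2)$.
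\end{construction}

\begin{proof}
A symbol consists of the following independent random variables: a uniform bit $b$, a number $\zeta$ uniform in $(\frac1{2t},\frac1t)$, a number $\sigma$ uniform in $(0,\frac1{2t})$, and exponential variables $E_i>0$ of mean $1$ for $0\leq i<\lfloor1/\alpha\rfloor$. We write $\xi_\mu=(b_\mu,\zeta_\mu,\sigma_\mu,(E_{\mu,i})_i)$. Given a configuration $X$, a vector $\xi\in\Xi^\C$ and $\gamma\in\Gamma$, select a window as follows.

\begin{itemize}
\item Step 1: For each $h$, let $k_h$ be the index of the class $K_k$ containing $(b_{(h,0)},b_{(h,1)},b_{(h,2)})$. Put $\mu_h=(h,j_h)$, where $j_h=(k_h+1)\bmod3$. Note that $j_h\neq k_h$.
\item Step 2: Let $h^*$ be the least $h$ with $\zeta_{\mu_h}<\psi_h(X)$. It exists because some $\psi_h(X)$ is at least $1/t$. Put
\[
\mu^*=\mu_{h^*},\qquad S=\{h:\sigma_{\mu^*}<\psi_h(X)\},\qquad k=(k_h)_{h\in S}.
\]
By Lemma \ref{weights}, $|S|\leq t$ and $X$ is $S$-tight.
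\item Step 3: The {\em leader} is the entry $x_{a^*}$ minimizing $[\kappa_{\mu^*}(x_a)+\gamma_{\mu^*}]+\varphi_{\mu^*}(x_a)$, where $[\cdot]$ denotes the residue in $\{0,\ldots,h^*-1\}$. By (\ref{kappa}), it is the first entry of $X$ met when moving in the positive direction from the cut $(j_{h^*}/3-\gamma_{\mu^*})/h^*$. Put $X^{(i)}=X-x_{a^*}+i\alpha$.
\item Step 4: Among the indices $i$ with $Q_S(X^{(i)},k)>0$, take the one minimizing $E_{\mu^*,i}/Q_S(X^{(i)},k)$, and select $W_i$. Ties go to the least index. If there is no such $i$, select nothing.
\end{itemize}
We say that $(\xi,\gamma)$ {\em accepts} $X$ if a window is selected and it contains the leader. This does not depend on the order of the entries of $X$.

\medskip
\noindent{\em Claim 1. Let $X$ and $X'=X+\delta$ be configurations accepted by $(\xi,\gamma)$ and $(\xi',\gamma')$, respectively. If {\rm(\ref{agree})} holds for every channel that synchronizes them, then $\|\delta\|<\alpha$.}
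\medskip

Use primes for the objects arising from $X'$, and note that $\psi_h(X)=\psi_h(X')$ for all $h$. Let $W_i$ be the window selected for $X$. It contains the leader, so $X^{(i)}$ is a translate of $X$ by less than $\alpha$. The entries of $X$ lie in safe windows, so this translation crosses no cut. Since $Q_S(X^{(i)},k)>0$, Lemma \ref{coupling}(ii) shows that $X$ does not straddle $(h,j)$ when $h\in S$ and $j\neq k_h$. The corresponding statement holds for $X'$.

Let $h\in S\cap S'$. By Lemma \ref{straddle}(ii), every channel $(h,j)$ with $j\notin\{k_h,k'_h\}$ synchronizes $X$ and $X'$, so $b_{(h,j)}=b'_{(h,j)}$ for these $j$. Lemma \ref{cube} gives $k_h=k'_h$. Therefore $\mu_h=\mu'_h$, this channel synchronizes $X$ and $X'$, and (\ref{agree}) holds for it.

Only indices $h$ with $\psi_h(X)>\frac1{2t}$ can pass the test that defines $h^*$, and all of them lie in $S\cap S'$. Hence the two runs of the rule find the same $h^*$ and the same channel $\mu^*$, this channel synchronizes $X$ and $X'$, and $\xi_{\mu^*}=\xi'_{\mu^*}$. It follows that $S=S'$ and $k=k'$. By (\ref{agree}) and synchronization, the quantities minimized in Step 3 differ by a constant, so the index $a^*$ is the same. Thus $X^{(i)}=X'^{(i)}$ for all $i$, and Step 4 selects the same window in both runs. This window contains both $x_{a^*}$ and $x_{a^*}+\delta$, which proves the claim.

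\medskip
\noindent{\em Claim 2. For every type $\tau$ and every $\gamma$, there is an event of probability at least $\alpha-O(\alpha^2)$ in $\Xi^\C$ on which $(\xi,\gamma)$ accepts every configuration of type $\tau$.}
\medskip

Fix a configuration $Y$ of type $\tau$. It suffices to consider configurations $X$ such that $x_a$ and $y_a$ lie in the same window for every $a$.

Given all the bits, the variables $\zeta_{\mu_h}$, $\sigma_{\mu_h}$ and $E_{\mu_h,i}$ are independent and have their original distributions. In particular they are independent of $(k_1,\ldots,k_H)$, which is uniform on $\{0,1,2,3\}^H$. With probability $1-O(\alpha)$, none of the numbers $\zeta_{\mu_h},\sigma_{\mu_h}$ is within $tL\alpha$ of any of $\psi_1(Y),\ldots,\psi_H(Y)$. Condition on such values of these numbers. By Lemma \ref{weights}(iii), $h^*$ and $S$ are now fixed and are the same for all $X$ under consideration. The vector $k$ is still uniform on $\{0,1,2,3\}^S$.

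Condition further on the bits. This fixes $k$, $\mu^*$ and the cut in Step 3. For every $X$, the leader lies in the first window of $\tau$ after that cut, say $W_{i_0}$. Put
\[
Q^-=\inf_XQ_S(X^{(i_0)},k),\qquad Q_i^+=\sup_XQ_S(X^{(i)},k).
\]
The $a$th entry of $X^{(i_0)}$ is within $\alpha$ of the safe window containing $y_a$. So Lemma \ref{coupling}(iii) gives
\begin{equation}\label{Qminus}
Q^-\geq Q_S(Y,k)-O(\alpha).
\end{equation}
For any $i$ and any $\delta\in[(i-i_0)\alpha,(i-i_0+1)\alpha)$, the $a$th entries of $X^{(i)}$ and $Y+\delta$ both lie in the arc $y_a+(i-i_0)\alpha+[-2\alpha,\alpha]$. For all but $O(1)$ values of $i$, these $t$ arcs contain no cut, and then $Q_i^+\leq Q_S(Y+\delta,k)+O(\alpha)$ for all such $\delta$. Average over $\delta$ and sum over $i$, using $Q_i^+\leq1$ for the exceptional indices. By Lemma \ref{coupling}(i),
\begin{equation}\label{Qplus}
\sum_iQ_i^+\leq\frac1\alpha\int_\TT Q_S(Y+\delta,k)\,d\delta+O(1)=\frac{4^{-|S|}}{\alpha}+O(1).
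\end{equation}

Consider the event that $E_{\mu^*,i_0}/Q^-<E_{\mu^*,i}/Q_i^+$ for all $i\neq i_0$, where a quotient with zero denominator is $\infty$. On this event $W_{i_0}$ is selected for every $X$, so every $X$ is accepted. If $Q^->0$, its conditional probability is
\[
\frac{Q^-}{Q^-+\sum_{i\neq i_0}Q_i^+}\geq4^{|S|}\alpha\,Q_S(Y,k)-O(\alpha^2),
\]
by (\ref{Qminus}) and (\ref{Qplus}). If $Q^-=0$, the same lower bound for the probability holds by (\ref{Qminus}). Since $k$ is uniform and $\sum_kQ_S(Y,k)=1$, averaging over the bits gives at least $\alpha-O(\alpha^2)$. The first conditioning costs a factor $1-O(\alpha)$, and the claim follows.

\medskip
The space $\Xi^\C$ has no atoms. We may therefore take $\Omega(\tau,\gamma)$ to be a subset of the event in Claim 2 whose measure is a common value $\theta=\alpha-O(\alpha^2)$. By Claim 1, these sets form a slot system.
\end{proof}

\section{Construction of multiplier families via hypergraph matchings}

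In this section, we prepare a way of giving every $t$-subset of a large codeword a symbol vector in the correct slot. In Section 5, all $t$-subsets of one type in a codeword will have the same symbol vector. The number of conditions on a codeword is then the number of types, rather than $\binom wt$. This allows us to use Theorem \ref{matching} with a uniformity that does not depend on $w$.

Let $q$ be a prime, and let $Z=(\FF_q^*)^\C$ with coordinatewise multiplication. For $e=(e_0,(e_W)_{W\in\W})\in Z\times Z^\W$ and a type $\tau$, put
\[
s_\tau(e)=e_0\prod_{W\in\tau}e_W\in Z,
\]
where windows are counted with multiplicity. A {\em colouring} $\rho$ is a family of maps $\rho_\mu:\FF_q^*\to\Xi$, one for each channel. For $s\in Z$, write $\rho(s)=(\rho_\mu(s_\mu))_{\mu\in\C}$.

\begin{construction}\label{multipliers}
Take a slot system of measure $\theta>0$ with $|\W|\geq2$. There are a colouring $\rho$ and sets $\M_\gamma\subseteq Z\times Z^\W$, $\gamma\in\Gamma$, such that:
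\begin{itemize}
\item[\rm(i)] $\rho(s_\tau(e))\in\Omega(\tau,\gamma)$ for every $e\in\M_\gamma$ and every type $\tau$;
\item[\rm(ii)] every map $s_\tau$ is injective on every $\M_\gamma$;
\item[\rm(iii)] $\sum_\gamma|\M_\gamma|\geq(1-o(1))\,\theta q^R|\Gamma|$ as $q\to\infty$.
\end{itemize}
The $o(1)$ term is uniform over slot systems in which $|\W|$ and $1/\theta$ are bounded.
\end{construction}

\begin{proof}
Choose the symbols $\rho_\mu(x)$, for $\mu\in\C$ and $x\in\FF_q^*$, independently at random. By linearity of expectation, it suffices to show for each $\gamma$ that the largest set $\M_\gamma$ satisfying (i) and (ii) has expected size at least $(1-o(1))\theta|Z|$. Fix $\gamma$ and $\varepsilon>0$. Implied constants in this proof depend on $t$, $\varepsilon$ and the bounds for $|\W|$ and $1/\theta$.

Let $T$ be the number of types. Fix $W^\circ\in\W$, and consider only vectors $e$ with $e_{W^\circ}=1$. Form the $T$-uniform hypergraph whose vertices are the pairs $(\tau,s)$ with $s\in Z$, and whose edges are the sets $\{(\tau,s_\tau(e)):\tau\text{ a type}\}$. An edge determines $e$, through the types containing at least $t-1$ copies of $W^\circ$. The edges through a given vertex correspond to the free choices of $(e_W)_{W\neq W^\circ}$. Thus every vertex has degree $D_0=|Z|^{|\W|-1}$, and there are $|Z|D_0$ edges.

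Let $e$ give a uniformly random edge through a vertex $u=(\tau,s)$. For distinct types $\tau',\tau''$, the ratio $s_{\tau'}(e)/s_{\tau''}(e)$ is a product of powers of the $e_W$ with $W\neq W^\circ$. Its exponents lie in $[-t,t]$. They are not all zero, since both types have size $t$. Hence
\begin{equation}\label{ratio}
\Pr\big(s_{\tau'}(e)_\mu/s_{\tau''}(e)_\mu=x\big)\leq\frac t{q-1}\qquad(\mu\in\C,\ x\in\FF_q^*).
\end{equation}
Taking $\tau''=\tau$ shows that two vertices lie together in $O(D_0/q)$ edges. It also follows from (\ref{ratio}) that, for two independent random edges $e,e'$ through $u$, the following holds with probability $1-O(1/q)$: for every $\mu$, the $2T-1$ elements
\[
s_\mu,\qquad s_{\tau'}(e)_\mu,\qquad s_{\tau'}(e')_\mu\qquad(\tau'\neq\tau)
\]
are distinct. In that case the corresponding symbol vectors are independent.

Call a vertex $(\tau,s)$ {\em live} if $\rho(s)\in\Omega(\tau,\gamma)$, and an edge live if all its vertices are live. The expected number of live edges is $(\theta^T+O(1/q))|Z|D_0$. Let $d(u)$ be the number of edges through $u$ whose other $T-1$ vertices are live. By the independence just noted,
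\[
\mathbb{E}\,d(u)=(\theta^{T-1}+O(1/q))D_0,\qquad\mathbb{E}\,d(u)^2=(\theta^{2T-2}+O(1/q))D_0^2.
\]
Put $D=(1+\varepsilon)\theta^{T-1}D_0$. Chebyshev's inequality gives $\Pr(d(u)>D)=O(1/q)$.

Keep the live edges that contain no vertex with $d(u)>D$. Their expected number is at least $(\theta^T-O(1/q))|Z|D_0$. Every vertex lies in at most $D$ of them, and every two vertices in $O(D/q)$. For large $q$, Theorem \ref{matching} gives a matching of expected size at least $(\theta-O(1/q))|Z|/(1+\varepsilon)^2$. The vectors $e$ of such a matching satisfy (i) and (ii). Since $\varepsilon$ was arbitrary, the proof is complete.
\end{proof}

\section{Construction of strictly cyclic packing designs via slot systems}

In this section, we combine the preceding constructions to obtain codes in an arbitrary cyclic group. Put
\[
c_1=\frac1{64(t+1)R}.
\]

\begin{theorem}\label{cyclic}
As $v\to\infty$, there is a $(\ZZ_v,w,t)$-code of density $1-o(1)$, uniformly for $t\leq w\leq v^{c_1}$.
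\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, small in terms of $t$, and let $v$ be large. We construct a code of density at least $1-O(\varepsilon)-o(1)$, where the implied constant depends only on $t$.

\medskip
\noindent{\em Step 1: Choice of moduli.} Let $q$ be the largest prime not exceeding $v^{4c_1}$. Then $w\leq(2q)^{1/4}\leq q^{1/3}$. For the channels $\mu=(h,j)$ in turn, choose primes $\ell_\mu$ and $p_\mu$ with
\[
q^{t+1}\leq\ell_\mu\leq(1+\varepsilon)q^{t+1},\qquad p_\mu\equiv1\pmod{h\ell_\mu},\qquad p_\mu\leq(h\ell_\mu)^6.
\]
We also require that $\ell_\mu$ does not divide $p_\nu-1$ for any earlier channel $\nu$. This excludes at most $7R$ primes from the interval for $\ell_\mu$, so the choice is possible by the prime number theorem and Theorem \ref{Linnik}. The requirement makes the $\ell_\mu$ distinct and the $p_\mu$ distinct. Since $p_\mu>2\ell_\mu$, all $2R$ primes are distinct, and they exceed $H$.

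Put $N_\mu=\ell_\mu p_\mu$ and $N'=\prod_\mu N_\mu$. Then $N_\mu\leq q^{8(t+1)}$, so $N'\leq v^{1/2}$. Let $\Lambda=(\varepsilon v/N')^{1/2}\geq\varepsilon^{1/2}v^{1/4}$. The number of positive integers $p\leq\Lambda$ for which $p(p-1)$ is not coprime to $N'$ is at most $4R(\Lambda/q+1)=o(\Lambda/\log\Lambda)$. Hence there is a prime $p\in[\Lambda/2,\Lambda]$ such that $N_0=p(p-1)$ is coprime to $N'$. Note that $p-1\geq q$. Put
\[
N=N_0N',\qquad\alpha=N/v\in[\varepsilon/5,\varepsilon].
\]
We identify $\ZZ_{N_0}$ with $\ZZ_{p-1}\times\ZZ_p$, and $\ZZ_{N_\mu}$ with $\ZZ_{\ell_\mu}\times\ZZ_{p_\mu}$.

Represent $\ZZ_v$ by the integers $0,\ldots,v-1$, and place $x$ at the point $x/v$ of $\TT$. We write $\kappa_\mu(x)$ and $\varphi_\mu(x)$ for the values at this point. Each window of width $\alpha$ contains exactly $N$ consecutive integers. For $\mu=(h,j)$, define the integer
\[
\Phi_\mu(x)=hx-v\left\lfloor\frac{hx}v-\frac j3\right\rfloor=v\left(\varphi_\mu(x)+\frac j3\right).
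\]
On a safe window $W$, the function $\kappa_\mu$ has a constant value $\kappa_\mu(W)$, and $\Phi_\mu(x)-hx$ is constant. As $h$ is coprime to $N_\mu$, the Chinese remainder theorem shows that
\begin{equation}\label{CRT}
x\longmapsto\big(x\bmod N_0,\ (\Phi_\mu(x)\bmod N_\mu)_{\mu\in\C}\big)
\end{equation}
is a bijection from the integers in $W$ onto $\ZZ_{N_0}\times\prod_\mu\ZZ_{N_\mu}$.

\medskip
\noindent{\em Step 2: The codewords.} We take the following ingredients.
\begin{itemize}
\item A slot system of width $\alpha$ and measure $\theta=\alpha-O(\alpha^2)$ from Construction \ref{slots}, together with $\rho$ and the sets $\M_\gamma$ from Construction \ref{multipliers}.
\item A code $\F_0$ in $\ZZ_{p-1}\times\ZZ_p$ from Lemma \ref{poly}. We regard its $p^{t-2}$ codewords as functions $\ZZ_{p-1}\to\ZZ_p$.
\item For each $\mu=(h,j)$, a code $\F_\mu$ in $\ZZ_h\times\ZZ_{\ell_\mu}\times\ZZ_{p_\mu}$ from Lemma \ref{poly} with $d=h\ell_\mu$. We regard its $(p_\mu-1)p_\mu^{t-2}/(h\ell_\mu)$ codewords as functions $\ZZ_h\times\ZZ_{\ell_\mu}\to\ZZ_{p_\mu}$.
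\item For each $\mu$, an arbitrary injection $\iota_\mu:\FF_q\times\FF_q^t\to\ZZ_{\ell_\mu}$.
\item A packing design $\Pp$ with block size $w$ on $V=\W\times\ZZ_{p-1}\times\FF_q^\C$, from Lemma \ref{transversal} with $I_0=\W$ and $K=q$. Two points of a block differ in every coordinate except possibly the window.
\end{itemize}

There is one codeword for each choice of the parameters
\begin{equation}\label{parameters}
\gamma\in\Gamma,\quad e\in\M_\gamma,\quad P\in\Pp,\quad f_0\in\F_0,\quad f_\mu\in\F_\mu,\quad g_\mu\in\mathrm{GL}(t,q)\text{ with }\det g_\mu=e_{0,\mu}\quad(\mu\in\C).
\end{equation}
For $z\in\FF_q$, let $\mathbf{a}(z)$ be the column vector $(1,z,\ldots,z^{t-1})^{\mathsf T}$. To a point $(W,u_0,(z_\mu))$ of $P$, attach the labels
\[
u_\mu=\iota_\mu\big(z_\mu,\ e_{W,\mu}\,g_\mu\,\mathbf{a}(z_\mu)\big)\in\ZZ_{\ell_\mu}.
\]
By (\ref{CRT}), there is a unique integer $x$ in $W$ with
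\begin{equation}\label{point}
x\bmod N_0=(u_0,f_0(u_0)),\qquad\Phi_\mu(x)\bmod N_\mu=\big(u_\mu,\,f_\mu(\kappa_\mu(W)+\gamma_\mu,u_\mu)\big)\quad(\mu\in\C).
\end{equation}
The codeword consists of these integers $x$. It has $w$ elements, because the coordinates $u_0$ of the points of $P$ are distinct.

\medskip
\noindent{\em Step 3: The correlation properties.} Take two choices of the parameters (\ref{parameters}), and mark the second by primes. Let $x_1,\ldots,x_t$ be distinct elements of the first codeword, and suppose that $x'_a=x_a+\delta$ in $\ZZ_v$ belongs to the second for each $a$. We show that $\delta=0$ and that the two choices are equal. This proves that the codewords are distinct and form a code.

The tuples $X=(x_a)$ and $X'=(x'_a)$ are configurations. Let $\tau$ and $\tau'$ be their types, and put
\[
\xi=\rho(s_\tau(e))\in\Omega(\tau,\gamma),\qquad\xi'=\rho(s_{\tau'}(e'))\in\Omega(\tau',\gamma').
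\]
Suppose that a channel $\mu=(h,j)$ synchronizes $X$ and $X'$. By (\ref{point}), the $t$ elements
\begin{equation}\label{images}
\big(\kappa_\mu(x_a)+\gamma_\mu,\ \Phi_\mu(x_a)\bmod N_\mu\big)\in\ZZ_h\times\ZZ_{\ell_\mu}\times\ZZ_{p_\mu}
\end{equation}
lie on the graph of $f_\mu$. They are distinct, because their labels $u_\mu$ are distinct. By synchronization, the primed elements are obtained from them by a single translation, and they lie on the graph of $f'_\mu$. Since $\F_\mu$ is a code, we conclude that
\begin{equation}\label{same}
f_\mu=f'_\mu,\qquad\kappa_\mu(x_a)+\gamma_\mu=\kappa_\mu(x'_a)+\gamma'_\mu,\qquad\Phi_\mu(x_a)\equiv\Phi_\mu(x'_a)\pmod{N_\mu}.
\end{equation}
In particular, $x_a$ and $x'_a$ have the same label in channel $\mu$, say $\iota_\mu(z_a,\mathbf{y}_a)$. The elements $z_1,\ldots,z_t$ are distinct. The definition of the labels and the Vandermonde determinant give
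\[
\det(\mathbf{y}_1,\ldots,\mathbf{y}_t)=\det g_\mu\prod_{W\in\tau}e_{W,\mu}\prod_{a<a'}(z_{a'}-z_a)=s_\tau(e)_\mu\prod_{a<a'}(z_{a'}-z_a).
\]
The same computation for the second codeword shows that $s_\tau(e)_\mu=s_{\tau'}(e')_\mu$, and so $\xi_\mu=\xi'_\mu$. We have verified (\ref{agree}) for every synchronizing channel.

By Definition \ref{slotdef}, $\delta$ is represented by an integer with $|\delta|<\alpha v=N$. Each $x_a$ lies in a safe window, so the short arc from $x_a$ to $x'_a$ contains no cut. Hence $x'_a=x_a+\delta$ as integers, and $\Phi_\mu(x'_a)=\Phi_\mu(x_a)+h\delta$ for every channel $\mu=(h,j)$. Thus every channel synchronizes $X$ and $X'$, and (\ref{same}) gives $N_\mu\mid\delta$ for all $\mu$. Moreover, the residues $x_a\bmod N_0$ are $t$ distinct points on the graph of $f_0$, and their translates by $\delta$ lie on the graph of $f'_0$. So $f_0=f'_0$ and $N_0\mid\delta$. It follows that $N\mid\delta$, and therefore $\delta=0$.

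Now $X=X'$ and $\tau=\tau'$. By (\ref{same}), $\gamma=\gamma'$ and $f_\mu=f'_\mu$ for all $\mu$. An element of a codeword determines its window and, by (\ref{point}), all its labels. It thus determines the point of $V$ from which it came. So $P$ and $P'$ share $t$ points, and $P=P'$. Next, $s_\tau(e)=s_\tau(e')$ gives $e=e'$ by Construction \ref{multipliers}(ii). Finally, equality of the labels shows that $g_\mu$ and $g'_\mu$ agree on the basis $\mathbf{a}(z_1),\ldots,\mathbf{a}(z_t)$. Hence $g_\mu=g'_\mu$, as required.

\medskip
\noindent{\em Step 4: The number of codewords.} There are $|\mathrm{SL}(t,q)|=(1-o(1))q^{t^2-1}$ choices for each $g_\mu$. The number of choices in (\ref{parameters}) is therefore at least
\[
(1-o(1))\cdot\theta q^R|\Gamma|\cdot\frac{\big(|\W|(p-1)q^R\big)^t}{(w)_t}\cdot p^{t-2}\cdot\prod_{\mu=(h,j)}\frac{p_\mu^{t-1}q^{t^2-1}}{h\ell_\mu}.
\]
The factors $h$ cancel against $|\Gamma|$, and this becomes
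\[
(1-o(1))\frac{\theta|\W|^t}{(w)_t}\,N_0^{t-1}\prod_\mu N_\mu^{t-1}\left(\frac{q^{t+1}}{\ell_\mu}\right)^t\ \geq\ (1-o(1))(1+\varepsilon)^{-tR}\,\frac{\theta|\W|^tN^{t-1}}{(w)_t}.
\]
Here $\theta|\W|^t=(1-O(\varepsilon))\alpha^{1-t}$ and $N=\alpha v$. So the density is at least $1-O(\varepsilon)-o(1)$, uniformly in $w$. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\section{New $(m,n,w,\lambda)$-OOSPCs}

In this section, we pass from cyclic groups to their products. The first construction applies when both factors are large.

\begin{construction}\label{product}
Suppose that there is a $(G_i,k_i,t)$-code of density $d_i$ for $i=1,2$, and let $K=\min(k_1,k_2)$. For $t\leq w\leq K^{1/3}$, there is a $(G_1\times G_2,w,t)$-code of density at least $(1-o(1))d_1d_2$, uniformly as $K\to\infty$.
\end{construction}

\begin{proof}
For each pair of codewords $B_1,B_2$ of the two codes, take a packing design on $B_1\times B_2$ from Lemma \ref{transversal}, with $I_0$ a singleton. Its blocks project injectively to both factors. We use all these blocks as codewords.

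Suppose that $(\delta_1,\delta_2)$ translates $t$ points of a block $P\subseteq B_1\times B_2$ into a block $P'\subseteq B'_1\times B'_2$. Projecting to $G_i$ gives $B_i=B'_i$ and $\delta_i=0$. Hence $P=P'$, and we have a code. Each pair $B_1,B_2$ contributes $(1-o(1))(k_1k_2)^t/(w)_t$ codewords. Since $k_i^t\geq(k_i)_t$, the density is as stated.
\end{proof}

The second construction adjoins a small cyclic factor, by embedding it in a group that carries a polynomial code.

\begin{construction}\label{extension}
Suppose that there is a $(G,K,t)$-code $\F$ of density $d_0$. For $1\leq m\leq K^{1/20}$ and $t\leq w\leq K^{1/60}$, there is a $(\ZZ_m\times G,w,t)$-code of density at least $(1-o(1))d_0$, uniformly as $K\to\infty$.
\end{construction}

\begin{proof}
Let $d$ be a multiple of $m$ in $[K^{1/20},2K^{1/20}]$. By Theorem \ref{Linnik}, there is a prime $p\equiv1\pmod d$ with $p\leq d^6$. Put $A=\ZZ_d\times\ZZ_p$, so that $|A|\leq K^{1/2}$ for large $K$. Let $\Ss$ be the $(A,d,t)$-code from Lemma \ref{poly}. It has $(1-1/p)|A|^{t-1}/d^t$ codewords.

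Regard $\ZZ_m$ as a subgroup of $A$, and let $U$ be a set of coset representatives. Write each $a\in A$ as $a=r(a)+z(a)$ with $r(a)\in U$ and $z(a)\in\ZZ_m$. Let $I$ be a set of size $\lfloor K/|U|\rfloor\geq\lfloor K^{1/2}\rfloor$. For each $B\in\F$, fix an injection $\iota_B:U\times I\to B$. For $S\in\Ss$ and $u\in U$, Lemma \ref{transversal} gives a packing design $\Pp_{S,u}$ on $(S+u)\times I$ whose blocks have size $w$ and project injectively to both factors. The new codewords are
\[
\big\{\big(z(a),\ \iota_B(r(a),i)\big):(a,i)\in P\big\}\qquad(B\in\F,\ S\in\Ss,\ u\in U,\ P\in\Pp_{S,u}).
\]

Suppose that $(\delta_1,\delta_2)$ translates $t$ points of the codeword given by $(B,S,u,P)$ into the one given by $(B',S',u',P')$. The second coordinates of these points are distinct, so $B=B'$ and $\delta_2=0$. Corresponding points $(a,i)\in P$ and $(a',i')\in P'$ therefore satisfy $i'=i$, $r(a')=r(a)$ and $a'=a+\delta_1$. Thus $S+u+\delta_1$ and $S'+u'$ share $t$ points. This gives $S=S'$ and $u+\delta_1=u'$, whence $u=u'$ and $\delta_1=0$. Finally $P=P'$, so we have a code.

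Since $|A|=m|U|$ and $|U||I|=(1-o(1))K$, its size is
\[
(1-o(1))\,|\F|\cdot\frac{|A|^{t-1}}{d^t}\cdot|U|\cdot\frac{(d|I|)^t}{(w)_t}=(1-o(1))\frac{m^{t-1}|\F|K^t}{(w)_t}.
\]
This gives the stated density.
\end{proof}

\begin{theorem}\label{rank}
For every $r\geq1$ there is $c_r>0$, depending only on $r$ and $t$, with the following property. If $G$ is a product of $r$ cyclic groups and $v=|G|\to\infty$, then there is a $(G,w,t)$-code of density $1-o(1)$, uniformly in $G$ and in $t\leq w\leq v^{c_r}$.
\end{theorem}

\begin{proof}
The case $r=1$ is Theorem \ref{cyclic}. For $r\geq2$, put $c_r=c_1c_{r-1}/200$. Write $G=\ZZ_m\times G'$, where $\ZZ_m$ is a smallest factor, so that $|G'|\geq v^{1/2}$. Put $K=\lfloor|G'|^{c_{r-1}}\rfloor$. By induction, there is a $(G',K,t)$-code of density $1-o(1)$.

If $m\leq K^{1/20}$, apply Construction \ref{extension}. This is allowed, since $K^{1/60}\geq v^{c_{r-1}/121}\geq w$ for large $v$. If $m>K^{1/20}$, put $k=\lfloor m^{c_1}\rfloor$. Theorem \ref{cyclic} gives a $(\ZZ_m,k,t)$-code of density $1-o(1)$. For large $v$ we have $\min(k,K)\geq v^{c_1c_{r-1}/41}\geq w^3$, and we apply Construction \ref{product}.
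\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For every $\lambda\geq1$ there is a constant $c=c(\lambda)>0$ with the following property. For every $\varepsilon>0$ there is $v_0$ such that, whenever $mn\geq v_0$ and $\lambda<w\leq(mn)^c$,
\[
(1-\varepsilon)\frac{(mn)^\lambda}{(w)_{\lambda+1}}\leq\Theta(m,n,w,\lambda)\leq J(m,n,w,\lambda)\leq\frac{(mn)^\lambda}{(w)_{\lambda+1}}.
\]
\end{theorem}

\begin{proof}
Take $c=c_2$ in Theorem \ref{rank}, with $t=\lambda+1$ and $G=\ZZ_m\times\ZZ_n$, and use (\ref{Johnson}).
\end{proof}

\begin{corollary}\label{codes}
Fix $\lambda\geq1$, and let $c$ be as in Theorem {\rm\ref{main}}. The following hold as $v\to\infty$, uniformly for $\lambda<w\leq v^c$.
\begin{itemize}
\item[\rm(i)] An optimal $(v,w,\lambda)$-OOC has $(1-o(1))v^\lambda/(w)_{\lambda+1}$ codewords.
\item[\rm(ii)] For every factorization $v=mn$, an optimal {\rm 2-D} $(m\times n,w,\lambda)$-OOC has $(1-o(1))mv^\lambda/(w)_{\lambda+1}$ codewords.
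\item[\rm(iii)] A largest cyclic binary code of length $v$, constant weight $w$ and minimum distance at least $2(w-\lambda)$ has $(1-o(1))v^{\lambda+1}/(w)_{\lambda+1}$ words. This is asymptotically the size of a largest such code with no cyclic symmetry required.
\end{itemize}
\end{corollary}

\begin{proof}
Part (i) is the case $m=1$ of Theorem \ref{main}. For the lower bound in (ii), translate each codeword of an optimal OOSPC by all elements of $\ZZ_m\times\{0\}$. For the lower bound in (iii), take all cyclic shifts of the codewords in (i). A $(\lambda+1)$-$(v,w,1)$ packing design has at most $v^{\lambda+1}/(w)_{\lambda+1}$ blocks. This gives the upper bound in (iii), with or without cyclic symmetry. It also gives the upper bound in (ii), where each codeword contributes $n$ blocks.
\end{proof}

\section{Concluding Remark}

We have shown that the Johnson bound for OOSPCs is asymptotically tight for all $m$ and $n$, every fixed $\lambda$, and all weights up to a fixed power of $mn$. Table I lists the resulting asymptotic sizes.

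\begin{center}
{\footnotesize Table I\\ Sizes of optimal codes up to a factor $1-o(1)$, for $\lambda<w\leq v^c$}\\[4pt]
\begin{tabular}{|c|c|c|c|}
\hline
Code & Conditions & Size & Source\\ \hline
$(m,n,w,\lambda)$-OOSPC & any $m,n$; $v=mn$ & $v^\lambda/(w)_{\lambda+1}$ & Theorem \ref{main}\\ \hline
$(v,w,\lambda)$-OOC & any $v$ & $v^\lambda/(w)_{\lambda+1}$ & Corollary \ref{codes}\\ \hline
2-D $(m\times n,w,\lambda)$-OOC & any $m,n$; $v=mn$ & $mv^\lambda/(w)_{\lambda+1}$ & Corollary \ref{codes}\\ \hline
cyclic, weight $w$, distance $2(w-\lambda)$ & any length $v$ & $v^{\lambda+1}/(w)_{\lambda+1}$ & Corollary \ref{codes}\\ \hline
\end{tabular}
\end{center}

A polynomial restriction on the weight is necessary. Summing the auto-correlation inequality over all $\delta\neq0$ gives $w(w-1)\leq\lambda(mn-1)$ whenever a codeword exists, so Theorem \ref{main} fails for every $c>1/2$. Our exponents are far below this limit. The proof gives $c_1=1/(48(t+1)4^{t^2})$ for OOCs and $c=c_1^2/200$ for OOSPCs, and we have not tried to optimize them. The results are asymptotic: they give neither exact values of $\Theta(m,n,w,\lambda)$ nor codes of practical length.

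Two questions seem worth studying. Does Theorem \ref{main} hold for every $c<1/2$? Can the loss $o(1)$ be removed under the natural divisibility conditions, so that, for example, a cyclic $(v,w,1)$ difference family exists for every $v\equiv1\pmod{w(w-1)}$ exceeding a fixed power of $w$?

\end{document}
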